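\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
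\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title[A short proof of conservative descent]
{A short proof of conservative descent for semi-orthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conservative descent theorem of Bergh and Schn\"urer allows one to
verify semi-orthogonal decompositions locally. We give a short proof
of both its abstract form and its geometric form for arbitrary
algebraic stacks. Decompositions descend by a comparison of right
orthogonals, and full faithfulness descends because a conservative
base change reflects universal arrows. Complementary monads,
functorial triangles, compatibilities of comonads and the calculus of
mates are not needed.
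\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Many semi-orthogonal decompositions in algebraic geometry come from
constructions with a simple local model. Projectivized vector bundles,
blow-ups and root stacks are the standard examples. It is natural to
try to establish such decompositions by a computation in the local
model, but a non-zero morphism in a derived category may well vanish
on a covering. Bergh and Schn\"urer \cite{BS} showed that the
reduction is nevertheless valid, since a non-zero \emph{object} cannot
vanish on a covering. They call this principle \emph{conservative
descent}. Besides the three examples above, it has been applied to
Quot schemes \cite{Jiang} and to weighted blow-ups \cite{Li}.

The purpose of this article is to give a simpler proof of their main
theorem. We begin with its abstract form. The terminology is recalled
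in Section~\ref{sec:descent}.

\begin{mtheorem}[{cf.~\cite[Theorem~5.16]{BS}}]
\label{t:abstract}
Consider a conservative triangulated functor $F\colon \cT \to \cT'$
and, for $1 \leq i \leq n$, idempotent comonads $S_i$ on $\cT$ and
$S'_i$ on $\cT'$ such that
\begin{equation}
\label{eq:objectwise}
FS_iY \cong S'_iFY \qquad \text{for every object $Y$ of $\cT$.}
\end{equation}
Then the essential images $\im S_i$ and $\im S'_i$ are right
admissible. If $\im S'_1, \dots, \im S'_n$ is a semi-orthogonal
sequence in (resp.\ a semi-orthogonal decomposition of) $\cT'$, then
$\im S_1, \dots, \im S_n$ is a semi-orthogonal sequence in (resp.\ a
semi-orthogonal decomposition of) $\cT$.
\end{mtheorem}

In \cite{BS}, the comonads are required to be \emph{compatible}, which
means that there is an isomorphism of functors $FS_i \cong S'_iF$
respecting the counits. This of course implies \eqref{eq:objectwise}.
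The original proof organizes the cones of the counits into idempotent
monads $S_i^\perp$ with functorial triangles, transfers the
compatibilities to these monads, and shows that fullness is equivalent
to the vanishing of the functor $S_1^\perp \cdots S_n^\perp$.

None of these functors has to be constructed. The right orthogonal of
$\im S_i$ is the kernel of $S_i$, so \eqref{eq:objectwise} gives
\begin{equation}
\label{eq:idea}
F(\im S_i) \subset \im S'_i,
\qquad
(\im S_i)^\perp = F^{-1}\bigl((\im S'_i)^\perp\bigr).
\end{equation}
Semi-orthogonality says that each component lies in the orthogonals of
the later ones. Given this, fullness says that the orthogonals have
zero intersection. Both conditions descend at once by \eqref{eq:idea}.

The geometric form of the theorem has one further assertion, namely
that full faithfulness descends.

\begin{mtheorem}[{cf.~\cite[Theorem~6.1]{BS}}]
\label{t:geometric}
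Let $S' \to S$ be a faithfully flat morphism of algebraic stacks. For
$1 \leq i \leq n$, let $\Phi_i\colon \Dqc(Z_i) \to \Dqc(X)$ be a
Fourier--Mukai transform over $S$ (see Definition~\ref{d:fm}), with
base change $\Phi'_i\colon \Dqc(Z'_i) \to \Dqc(X')$ to $S'$.
\begin{enumerate}
\item
\label{it:geo-ff}
If $\Phi'_i$ is fully faithful for a given $i$, then so is $\Phi_i$.
\item
\label{it:geo-sod}
Suppose that every $\Phi'_i$ is fully faithful. Then the subcategories
$\im \Phi_i$ and $\im \Phi'_i$ are right admissible. If
$\im \Phi'_1, \dots, \im \Phi'_n$ is a semi-orthogonal sequence in
(resp.\ a semi-orthogonal decomposition of) $\Dqc(X')$, then
$\im \Phi_1, \dots, \im \Phi_n$ is a semi-orthogonal sequence in
(resp.\ a semi-orthogonal decomposition of) $\Dqc(X)$.
\end{enumerate}
\end{mtheorem}

Bergh and Schn\"urer use the calculus of mates to compare the
adjunction units, which gives \ref{it:geo-ff}, and again to construct
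compatibilities between the associated comonads, which reduces
\ref{it:geo-sod} to Theorem~\ref{t:abstract}. We replace both steps by
a single observation: an arrow $\Phi A \to Y$ is \emph{universal} if
and only if its base change is (Proposition~\ref{p:reflect}). For the
identity $\Phi A \to \Phi A$, this gives \ref{it:geo-ff}. For the zero
arrow $\Phi 0 \to Y$, it gives the equality of orthogonals as in
\eqref{eq:idea}, and hence \ref{it:geo-sod}. Comonads do not appear in
this argument.

No result of \cite{BS} is used in the proofs. Apart from elementary
category theory, we rely only on the foundational facts about
algebraic stacks stated in Section~\ref{sec:preliminaries}, on which
the original proof rests as well.

\begin{remark}
\label{rem:references}
The two theorems, and the idea of exploiting conservativity, are due
to Bergh and Schn\"urer. The ingredients of our proof have the
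following antecedents.
\begin{enumerate}
\item
The criterion for fullness in Lemma~\ref{l:full} is classical; see
Bondal--Kapranov \cite{BK}. It also occurs in the proof of
\cite[Lemma~6.4]{BS}, where it serves the local computations rather
than the descent.
\item
Auel, Bernardara and Bolognesi \cite[Lemma~2.9]{ABB} descend
decompositions of derived categories of varieties along field
extensions by showing that the orthogonal complement vanishes. This is
the closest precedent known to us for Proposition~\ref{p:descent},
which isolates what such an argument needs. A fiberwise argument of
the same kind is used by Ananyevskiy and Samokhin \cite{AS}.
\item
Universal arrows are treated in \cite[III.1, IV.1]{ML}. Our exact
squares express the usual Beck--Chevalley condition, and
Lemma~\ref{l:paste} is an elementary form of its stability under
pasting (cf.~\cite[Proposition~2.2]{KS}). Proposition~\ref{p:reflect}
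is modeled on the familiar fact that a conservative functor reflects
those limits which exist and which it preserves.
\item
Base change for kernel functors and their adjoints was studied by
Kuznetsov \cite[Section~2]{Kuz}. The division into three cases in the
proof of Proposition~\ref{p:fm-exact} is the same as in
\cite[Proposition~4.9]{BS}.
\item
Elagin \cite{Elagin}, Antieau--Elmanto \cite{AE} and
Belmans--Okawa--Ricolfi \cite{BOR} prove descent theorems in which the
components have to be constructed from descent data. They use
comodules, $\infty$-categories and Fourier--Mukai kernels,
respectively, and work under different hypotheses.
\end{enumerate}
\end{remark}

\subsection{Outline}
Section~\ref{sec:preliminaries} fixes the geometric terminology.
Universal arrows and their behavior under base change are the subject
of Section~\ref{sec:universal}. Section~\ref{sec:descent}, which is
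independent of the two preceding sections, contains the entire proof
of Theorem~\ref{t:abstract}. In Section~\ref{sec:applications}, we
prove Theorem~\ref{t:geometric} and discuss induced decompositions.

\section{Preliminaries}
\label{sec:preliminaries}

A functor is \emph{conservative} if it reflects isomorphisms. If $F$
is conservative and additive, then $FY = 0$ implies $Y = 0$, as one
sees from the morphism $0 \to Y$. Subcategories are always strictly
full, and $\im L$ denotes the essential image of a functor $L$. For a
subcategory $\cA$ of an additive category, $\cA^\perp$ consists of the
objects $Y$ such that $\Hom(A,Y) = 0$ for all $A \in \cA$.

\subsection{Derived categories of algebraic stacks}
We impose no finiteness or separation conditions on algebraic stacks.
We write $\Dqc(X)$ for the unbounded derived category of
lisse-\'etale $\cO_X$-modules with quasi-coherent cohomology, and all
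functors are derived. A morphism $f\colon X \to W$ is
\emph{concentrated} if its base change to any affine scheme is
quasi-compact, quasi-separated and of finite cohomological dimension
for quasi-coherent sheaves. We need the following facts, all of which
can be found in the article by Hall and Rydh \cite{HR}.

\begin{enumerate}[label=(F\arabic*)]
\item
\label{f:pullback}
The functor $f^*\colon \Dqc(W) \to \Dqc(X)$ is triangulated and
symmetric monoidal, and has a right adjoint $f_*$. If $f$ is flat,
then $f^*$ commutes with taking cohomology sheaves
\cite[Section~1]{HR}. Hence $f^*$ is conservative if $f$ is faithfully
flat.
\item
\label{f:dual}
Perfect complexes are dualizable in $\Dqc(X)$ \cite[Lemma~4.3]{HR}.
\item
\label{f:times}
If $f$ is concentrated, then so is every base change of $f$, and $f_*$
has a right adjoint $f^\times$ \cite[Lemma~2.5, Theorem~4.14]{HR}.
\item
\label{f:base-change}
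Consider a cartesian square
\begin{equation}
\label{eq:cartesian}
\vcenter{\xymatrix{
X' \ar[r]^-v \ar[d]_-{f'} & X \ar[d]^-f \\
W' \ar[r]^-u & W
}}
\end{equation}
with $f$ concentrated and $u$ flat. Then the morphism
$u^*f_* \to f'_*v^*$ adjoint to
\begin{equation}
\label{eq:bc-push}
f'^*u^*f_* \cong v^*f^*f_* \xrightarrow{v^*(\text{counit})} v^*
\end{equation}
is invertible \cite[Corollary~4.13]{HR}.
\end{enumerate}

\subsection{Relative Fourier--Mukai transforms}
In the situation of \ref{f:base-change}, the inverse of
$u^*f_* \to f'_*v^*$ gives a morphism
\begin{equation}
\label{eq:bc-times}
f'_*v^*f^\times \cong u^*f_*f^\times
\xrightarrow{u^*(\text{counit})} u^*.
\end{equation}
We say that $f^\times$ \emph{commutes with flat base change} if the
morphism $v^*f^\times \to f'^\times u^*$ adjoint to
\eqref{eq:bc-times} is invertible for every flat $u$.

\begin{definition}
\label{d:fm}
Let $Z \xleftarrow{p} K \xrightarrow{q} X$ be concentrated morphisms
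of algebraic stacks over an algebraic stack $S$ such that $q^\times$
commutes with flat base change, and let $\cK$ be a perfect complex on
$K$. The associated \emph{Fourier--Mukai transform over $S$} is
\[
\Phi = q_*(\cK \otimes p^*(-))\colon \Dqc(Z) \to \Dqc(X).
\]
Base change along a flat morphism $S' \to S$ yields cartesian squares
\begin{equation}
\label{eq:fm-bc}
\vcenter{\xymatrix{
Z' \ar[d]_-a & K' \ar[l]_-{p'} \ar[r]^-{q'} \ar[d]^-b & X' \ar[d]^-c \\
Z & K \ar[l]_-p \ar[r]^-q & X
}}
\end{equation}
with $a$, $b$, $c$ flat. The \emph{base change} of $\Phi$ is
$\Phi' = q'_*(b^*\cK \otimes p'^*(-))$.
\end{definition}

By \ref{f:pullback}--\ref{f:times}, both $\Phi$ and $\Phi'$ are
compositions of triangulated functors with right adjoints.

\begin{remark}
Each condition above is part of \cite[Definition~3.3]{BS}, the one on
$q^\times$ being contained in property P3 there. So
Theorem~\ref{t:geometric} covers all transforms considered in
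\cite{BS}. We have left out the conditions which play no role for
$\Dqc$ (cf.~\cite[Section~2.2]{Li}).
\end{remark}

\section{Universal arrows and base change}
\label{sec:universal}

In this section, we express full faithfulness and orthogonality in
terms of universal arrows, and show that universality can be tested
after a conservative base change.

\subsection{Universal arrows}

\begin{definition}
Let $L\colon \cD \to \cC$ be a functor. An \emph{$L$-arrow} is an
object $A$ of $\cD$ together with a morphism $e\colon LA \to Y$ in
$\cC$. It is \emph{universal} if the map
\[
\Hom(C, A) \to \Hom(LC, Y), \qquad t \mapsto e \circ Lt,
\]
is bijective for every object $C$ of $\cD$.
\end{definition}

\begin{example}
\label{eg:universal}
The following statements merely unwind the definition.
\begin{enumerate}
\item
\label{it:counit}
If $L$ has a right adjoint $R$, then each counit $LRY \to Y$ is
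universal.
\item
\label{it:identity}
The functor $L$ is fully faithful if and only if each identity
$LA \to LA$ is universal. In this case, every invertible $L$-arrow is
universal.
\item
\label{it:zero}
If $L$ is an additive functor of additive categories, then $L0 \to Y$
is universal if and only if $Y \in (\im L)^\perp$.
\end{enumerate}
\end{example}

\begin{lemma}
\label{l:compose}
Let $e\colon LA \to Y$ be a universal $L$-arrow, and let
$M\colon \cE \to \cD$ be a functor. An $M$-arrow $d\colon MB \to A$ is
universal if and only if the $LM$-arrow $e \circ Ld$ is universal. In
particular, a morphism $t\colon B \to A$ in $\cD$ is invertible if and
only if the $L$-arrow $e \circ Lt$ is universal.
\end{lemma}

\begin{proof}
The map defined by $e \circ Ld$ is the composition
\[
\Hom(C, B) \to \Hom(MC, A) \xrightarrow{\sim} \Hom(LMC, Y)
\]
of the maps defined by $d$ and $e$. For the last claim, take $M = \id$
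and use the Yoneda lemma.
\end{proof}

Taking $e$ to be a counit, we see that if $L$ has a right adjoint $R$,
then an arrow $LB \to Y$ is universal if and only if the adjoint
morphism $B \to RY$ is invertible.

\subsection{Conservative descent for universal arrows}

\begin{setting}
\label{set:square}
Consider a square of categories and functors
\[
\xymatrix{
\cD \ar[r]^-L \ar[d]_-G & \cC \ar[d]^-F \\
\cD' \ar[r]^-{L'} & \cC'
}
\]
together with a natural isomorphism $\alpha\colon L'G \to FL$.
\end{setting}

\begin{definition}
In Setting~\ref{set:square}, the \emph{base change} of an $L$-arrow
$e\colon LA \to Y$ is the $L'$-arrow
\[
e' = Fe \circ \alpha_A\colon L'(GA) \to FY.
\]
The square is \emph{exact} if every object of $\cC$ is the target of
some universal $L$-arrow whose base change is universal.
\end{definition}

For any morphism $t\colon B \to A$, naturality of $\alpha$ gives
\begin{equation}
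\label{eq:natural}
(e \circ Lt)' = e' \circ L'(Gt).
\end{equation}

\begin{proposition}
\label{p:reflect}
In Setting~\ref{set:square}, suppose that the square is exact and that
$G$ is conservative. Then an $L$-arrow is universal if and only if its
base change is universal.
\end{proposition}

\begin{proof}
Given $d\colon LB \to Y$, choose $e\colon LA \to Y$ such that $e$ and
$e'$ are universal. Then $d = e \circ Lt$ for some $t\colon B \to A$,
and $d' = e' \circ L'(Gt)$ by \eqref{eq:natural}. By
Lemma~\ref{l:compose} and conservativity,
\[
d \text{ universal} \iff t \text{ invertible}
\iff Gt \text{ invertible} \iff d' \text{ universal}.
\qedhere
\]
\end{proof}

\begin{corollary}
\label{c:reflect}
Keep the assumptions of Proposition~\ref{p:reflect}.
\begin{enumerate}
\item
\label{it:ff}
If $L'$ is fully faithful, then so is $L$.
\item
\label{it:perp}
If the categories and functors are additive, then an object $Y$ lies
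in $(\im L)^\perp$ if and only if $FY$ lies in $(\im L')^\perp$.
\end{enumerate}
\end{corollary}

\begin{proof}
The base change of the identity $LA \to LA$ is the invertible arrow
$\alpha_A$, and the base change of $L0 \to Y$ is $L'0 \to FY$. Apply
Proposition~\ref{p:reflect} to these two arrows and use
Example~\ref{eg:universal}.
\end{proof}

\begin{lemma}
\label{l:paste}
In Setting~\ref{set:square}, consider a second square, given by
functors $M\colon \cE \to \cD$, $M'\colon \cE' \to \cD'$,
$H\colon \cE \to \cE'$ and an isomorphism $\beta\colon M'H \to GM$. If
both squares are exact, then so is the square for $LM$ and $L'M'$
given by the isomorphisms $\alpha_{MB} \circ L'\beta_B$.
\end{lemma}

\begin{proof}
Given $Y$, choose universal arrows $e\colon LA \to Y$ and
$d\colon MB \to A$ whose base changes $e'$ and $d'$ are universal. By
naturality of $\alpha$, the base change of the $LM$-arrow $e \circ Ld$
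is
\[
Fe \circ FLd \circ \alpha_{MB} \circ L'\beta_B
= Fe \circ \alpha_A \circ L'(Gd \circ \beta_B)
= e' \circ L'd'.
\]
Both $e \circ Ld$ and $e' \circ L'd'$ are universal by
Lemma~\ref{l:compose}.
\end{proof}

\subsection{Flat base change of Fourier--Mukai transforms}

\begin{proposition}
\label{p:fm-exact}
In the notation of Definition~\ref{d:fm}, there is an isomorphism
$\Phi'a^* \cong c^*\Phi$ for which the square with $L = \Phi$,
$L' = \Phi'$, $G = a^*$ and $F = c^*$ is exact.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:paste}, we may treat the three factors of $\Phi$
separately. Each of them has a right adjoint, so it suffices to see
that the base change of its counit is universal.

For $p^*$, use the canonical isomorphism $p'^*a^* \cong b^*p^*$. The
base change of the counit is the arrow \eqref{eq:bc-push} for $f = p$.
Its adjoint is invertible by \ref{f:base-change}, so it is universal.

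For $q_*$, use the isomorphism $q'_*b^* \cong c^*q_*$ given by
\ref{f:base-change}. The base change of the counit is the arrow
\eqref{eq:bc-times} for $f = q$. Its adjoint is invertible by
Definition~\ref{d:fm}, so it is universal.

For $\cK \otimes -$, use the monoidal structure of $b^*$. By
\ref{f:dual}, there is a duality pairing
$\ev\colon \cK \otimes \cK^\vee \to \cO_K$, and the counit at $\cF$ is
$\ev \otimes \id_{\cF}$. The monoidal functor $b^*$ takes $\ev$ to a
duality pairing $\ev'\colon b^*\cK \otimes b^*(\cK^\vee) \to \cO_{K'}$.
Under the isomorphism
$b^*(\cK^\vee \otimes \cF) \cong b^*(\cK^\vee) \otimes b^*\cF$, the
base change of the counit is $\ev' \otimes \id_{b^*\cF}$. This is a
counit for $b^*\cK \otimes -$, so it is universal.
\end{proof}

\section{Orthogonals and descent}
\label{sec:descent}

This section contains the descent argument which is common to
Theorems~\ref{t:abstract} and~\ref{t:geometric}. Throughout, $\cT$ and
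$\cT'$ are triangulated categories.

\subsection{Semi-orthogonal decompositions}

\begin{definition}
A triangulated subcategory of $\cT$ is \emph{right admissible} if its
inclusion has a right adjoint. A sequence $\cA_1, \dots, \cA_n$ of
triangulated subcategories is \emph{semi-orthogonal} if
$\cA_j \subset \cA_i^\perp$ for $j < i$, and \emph{full} if no proper
triangulated subcategory of $\cT$ contains all the $\cA_i$. A sequence
with both properties is a \emph{semi-orthogonal decomposition}.
\end{definition}

Note that the right orthogonal of a triangulated subcategory is
triangulated.

\begin{lemma}
\label{l:full}
A full sequence $\cA_1, \dots, \cA_n$ in $\cT$ satisfies
$\bigcap_i \cA_i^\perp = 0$. The converse holds for semi-orthogonal
sequences of right admissible subcategories.
\end{lemma}

\begin{proof}
Let $Y \in \bigcap_i \cA_i^\perp$. The objects $A$ with
$\Hom(\Sigma^m A, Y) = 0$ for all $m \in \mathbb{Z}$ form a
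triangulated subcategory containing each $\cA_i$. If the sequence is
full, then this subcategory contains $Y$, so $Y = 0$.

For the converse, let $\cH$ be a triangulated subcategory containing
each $\cA_i$. Put $\cN_k = \bigcap_{i > k} \cA_i^\perp$, so that
$\cN_0 = 0$ and $\cN_n = \cT$. We show that $\cN_k \subset \cH$ by
induction on $k$. Given $Y \in \cN_k$ with $k \geq 1$, complete the
counit for the inclusion of $\cA_k$ to a triangle
\[
A \to Y \to C \to \Sigma A, \qquad A \in \cA_k.
\]
The first morphism induces a bijection on $\Hom(B, -)$ for every
$B \in \cA_k$, so $C \in \cA_k^\perp$. By semi-orthogonality
$A \in \cN_k$, and hence $C \in \cN_k$. Thus
$C \in \cN_{k-1} \subset \cH$. Since also $A \in \cH$, we get
$Y \in \cH$.
\end{proof}

\subsection{Conservative descent}

\begin{proposition}
\label{p:descent}
Let $F\colon \cT \to \cT'$ be a functor such that $FY = 0$ implies
$Y = 0$. For $1 \leq i \leq n$, let $\cA_i \subset \cT$ and
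$\cA'_i \subset \cT'$ be right admissible subcategories such that
\[
F(\cA_i) \subset \cA'_i,
\qquad
\cA_i^\perp = F^{-1}\bigl((\cA'_i)^\perp\bigr).
\]
If $\cA'_1, \dots, \cA'_n$ is a semi-orthogonal sequence (resp.\
decomposition), then so is $\cA_1, \dots, \cA_n$.
\end{proposition}

\begin{proof}
For $j < i$ we have $F(\cA_j) \subset \cA'_j \subset (\cA'_i)^\perp$,
and therefore $\cA_j \subset \cA_i^\perp$. Suppose in addition that
$\cA'_1, \dots, \cA'_n$ is full. If $Y \in \bigcap_i \cA_i^\perp$,
then $FY \in \bigcap_i (\cA'_i)^\perp$. Hence $FY = 0$ by
Lemma~\ref{l:full}, and so $Y = 0$. By the converse part of that
lemma, $\cA_1, \dots, \cA_n$ is full.
\end{proof}

An \emph{idempotent comonad} on $\cT$ is a comonad
$(S, \varepsilon, \delta)$ with invertible comultiplication $\delta$,
where $S$ is a triangulated functor and $\varepsilon$, $\delta$ are
morphisms of triangulated functors. All we use is that
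$S\varepsilon$ and $\varepsilon S$ are equal and invertible. This
holds because both are inverse to $\delta$, by the counit axioms.

\begin{lemma}
\label{l:comonad}
If $S$ is an idempotent comonad on $\cT$, then $\im S$ is right
admissible, and $Y \in (\im S)^\perp$ if and only if $SY = 0$.
\end{lemma}

\begin{proof}
Since $\varepsilon S$ is invertible, $\im S$ consists of the objects
$A$ for which $\varepsilon_A$ is invertible. It is therefore
triangulated, by the five lemma. For such an $A$, the map
\[
\Hom(A, SY) \to \Hom(A, Y), \qquad t \mapsto \varepsilon_Y \circ t,
\]
has the inverse $s \mapsto Ss \circ \varepsilon_A^{-1}$, because
$\varepsilon_Y \circ Ss = s \circ \varepsilon_A$ and
$S(\varepsilon_Y \circ t) = \varepsilon_{SY} \circ St
= t \circ \varepsilon_A$.
Thus $S$ gives a right adjoint to the inclusion of $\im S$. The
bijection shows that $SY = 0$ implies $Y \in (\im S)^\perp$, and the
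choice $A = SY$ gives the reverse implication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abstract}]
The essential images are right admissible by Lemma~\ref{l:comonad},
and $F(\im S_i) \subset \im S'_i$ by \eqref{eq:objectwise}. By the
same lemma, conservativity and \eqref{eq:objectwise},
\[
Y \in (\im S_i)^\perp
\iff S_iY = 0
\iff S'_iFY = 0
\iff FY \in (\im S'_i)^\perp.
\]
Hence Proposition~\ref{p:descent} applies.
\end{proof}

\section{Applications}
\label{sec:applications}

We now apply Proposition~\ref{p:descent} directly to the images of
Fourier--Mukai transforms.

\subsection{Faithfully flat descent}

\begin{proof}[Proof of Theorem~\ref{t:geometric}]
The projections $a_i\colon Z'_i \to Z_i$ and $c\colon X' \to X$ are
faithfully flat, so $a_i^*$ and $c^*$ are conservative by
\ref{f:pullback}. Proposition~\ref{p:fm-exact} provides an exact
square $\Phi'_ia_i^* \cong c^*\Phi_i$ for each $i$. Part
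\ref{it:geo-ff} is now Corollary~\ref{c:reflect}\ref{it:ff}.

In part \ref{it:geo-sod}, all $\Phi_i$ and $\Phi'_i$ are fully
faithful triangulated functors with right adjoints, so their essential
images are right admissible. The isomorphism
$\Phi'_ia_i^* \cong c^*\Phi_i$ and
Corollary~\ref{c:reflect}\ref{it:perp} give
\[
c^*(\im \Phi_i) \subset \im \Phi'_i,
\qquad
(\im \Phi_i)^\perp = (c^*)^{-1}\bigl((\im \Phi'_i)^\perp\bigr).
\]
We conclude by Proposition~\ref{p:descent} with $F = c^*$.
\end{proof}

\begin{remark}
Unspecified isomorphisms suffice in Theorem~\ref{t:abstract}, but they
do not suffice to descend full faithfulness. On the derived category
of a field, let $LA = A \oplus A$ and $L' = \id$, and let $F = G$ send
$A$ to a countably infinite direct sum of copies of $A$. The right
adjoints are $R = L$ and $R' = \id$. Then $F$ and $G$ are
conservative, $L'G \cong FL$ and $GR \cong R'F$, but $L$ is not fully
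faithful. This is why Section~\ref{sec:universal} keeps track of
arrows.
\end{remark}

\subsection{Induced decompositions}

Complementary monads are used once more in \cite{BS}, to pass from
$\Dqc$ to perfect complexes, locally bounded pseudo-coherent complexes
and singularity categories. Lemma~\ref{l:full} replaces them there
too.

\begin{proposition}[{cf.~\cite[Corollary~5.19]{BS}}]
\label{p:induced}
Let $L_i\colon \cD_i \to \cT$, for $1 \leq i \leq n$, be fully
faithful triangulated functors with right adjoints $R_i$. Let
$\cU_i \subset \cD_i$ and $\cU \subset \cT$ be triangulated
subcategories with $L_i(\cU_i) \subset \cU$ and
$R_i(\cU) \subset \cU_i$. Then the induced functors $\cU_i \to \cU$
and $\cD_i/\cU_i \to \cT/\cU$ are fully faithful and have right
adjoints. If $\im L_1, \dots, \im L_n$ is a semi-orthogonal sequence
(resp.\ decomposition), then so are the sequences of essential images
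in $\cU$ and in $\cT/\cU$.
\end{proposition}

\begin{proof}
The adjunctions restrict to the subcategories and pass to the Verdier
quotients, and their units remain invertible. Semi-orthogonality means
that $R_iL_j = 0$ for $j < i$, which is inherited in both cases.
Suppose that the sequence in $\cT$ is also full. Then so is the one in
$\cT/\cU$, because the quotient functor is triangulated and surjective
on objects. An object of $\cU$ which is right orthogonal to each
$L_i(\cU_i)$ is annihilated by each $R_i$, so it lies in
$\bigcap_i (\im L_i)^\perp = 0$. Hence the sequence in $\cU$ is full
by Lemma~\ref{l:full}.
\end{proof}

\begin{remark}
The decompositions for projectivized vector bundles, blow-ups and root
stacks in \cite[Section~6]{BS} depend on Sections~4 and~5 of that
article only through the statements proved here as
Theorem~\ref{t:geometric} and Proposition~\ref{p:induced}. The
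geometric computations for these three examples are unchanged, and we
do not repeat them.
\end{remark}

\end{document}
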